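\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Increasing paths in arbitrary inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random temporal graph on $n$ vertices in which every pair has its own connection probability and every edge carries a uniform timestamp. We assume only that the matrix of probabilities has spectral radius $O(\log n)$ and rows of polynomially small Euclidean norm. We prove that, for every family of increasing paths, the best first moment bound locates the threshold for the appearance of a member up to a factor $1+o(1)$. In other words, for these properties the Kahn--Kalai bound holds with constant one and no logarithm. For a class that includes block models with sublinear blocks and sparse scale-free graphs, we then obtain closed formulas for the size of the reachable set and the reachability threshold. Under a lower bound on the probabilities, we also find the thresholds for temporal sources and temporal connectivity. Finally, we determine the length of the longest increasing path in the temporal stochastic block model.
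\end{abstract}

\section{Introduction}

\subsection{Motivation, notation and context}

An infection travels along a chain of contacts only if the contacts happen in the right order. A \emph{temporal graph} records this order by giving each edge a timestamp, or \emph{label}. A path is \emph{increasing} if its labels increase along it, and $u$ \emph{reaches} $v$ if an increasing path leads from $u$ to $v$. We write $B(u)$ for the set of vertices reached by $u$, including $u$. A vertex is a \emph{source} if it reaches all vertices, and the graph is \emph{temporally connected} if every vertex is a source. The basic question is how the size of an outbreak, and the density of contacts needed for a global one, depend on the structure of the population.

All asymptotics are for $n\to\infty$, and \emph{whp} means with probability tending to one. We write $X\sim_p x$ if $X/x\to1$ in probability. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the spectral norm of a matrix.

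So far the question has been answered one model at a time. For $\mathbb G(n,p)$ with randomly ordered edges, Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} showed that reachability between two given vertices, sources and temporal connectivity appear when $np/\log n$ passes $1$, $2$ and $3$. Janson \cite{J99} had found the same constants in first-passage percolation. Broutin, Kam\v cev and Lugosi \cite{BKL} determined the lengths of extremal increasing paths. Burova, Lugosi and Perarnau \cite{BLP} treated the stochastic block model with a fixed number of linear-size blocks. If the matrix of probabilities has top eigenvalue about $\theta\log n$, they showed that a vertex reaches $n^{\theta+o(1)}$ vertices when $\theta<1$, and almost all vertices when $\theta>1$. Burova and Calvillo \cite{BC} extended this to continuous positive graphons; see \cite{KK15} for first-passage percolation on related models. The authors of \cite{BLP} ask what happens with unboundedly many blocks, with sublinear blocks, and with probabilities of different orders, particularly in sparse or heavy-tailed networks.

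In the temporal models just listed, $u$ reaches $v$ once the expected number of increasing paths between them is polynomially large. In the open regimes this is false. The expectation may be carried by hubs that the infection is unlikely to find, or by a huge number of paths that cross a saturated community and then share one improbable edge. Martinsson \cite{M18} characterized when the expectation is misleading for first-passage percolation on Cartesian powers.

The natural remedy is to count well-chosen \emph{parts} of paths. The best bound of this type is the \emph{expectation threshold} of Kahn and Kalai \cite{KK07}. Park and Pham \cite{PP}, following \cite{FKNP}, proved that for every increasing property it is correct up to a factor $O(\log\ell)$, where $\ell$ is the largest size of a minimal configuration with the property. See \cite{DG,OA} for recent developments. Such a bound cannot detect constants like $\theta$, and the logarithm is needed in general. We show that for increasing paths the loss is only $1+o(1)$.

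\subsection{Main results}

\paragraph{Formal definition of the model.} Let $V=[n]$, and let $P=P(n)$ be a symmetric matrix with zero diagonal and entries in $[0,1)$. In the temporal graph $G(P)$, each pair $e$ is independently an edge with probability $P_e$, and each edge has an independent uniform label in $(0,1)$.

A \emph{contact} is a pair $e$ together with a time $s\in(0,1)$. A \emph{route} is a non-empty set of contacts that forms an increasing self-avoiding path. A \emph{path property} is any measurable family $\cA$ of routes, and a temporal graph \emph{has} $\cA$ if it contains a member of $\cA$. Examples are that $u$ reaches $v$, that some increasing path has $\ell$ edges, and that $u$ reaches $v$ without ever waiting longer than a given infectious period.

Let $\nu=\nu_P$ be the measure on finite sets of contacts that gives $\{(e_1,s_1),\dots,(e_j,s_j)\}$ the density $\prod_iP_{e_i}\,ds_i$, and gives the empty set mass one. A \emph{cover} of $\cA$ is a measurable family $\cW$ of non-empty subsets of routes such that every member of $\cA$ contains a member of $\cW$. The expected number of members of $\cW$ present in $G(P)$ is $\nu(\cW)$. The best first moment bound on the probability of $\cA$ is therefore
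\[
\Phi(P,\cA)=\inf\{\nu_P(\cW):\cW\text{ is a cover of }\cA\}.
\]

Our main result needs two assumptions, in which $C,\delta>0$ are constants:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|P\|\le C\log n$;
\item\label{A2} $\sum_yP_{xy}^2\le n^{-\delta}$ for every $x\in V$.
\end{enumerate}
No block structure, limiting kernel, expansion or irreducibility is required. Both assumptions hold whenever the expected degrees are $O(\log n)$ and the entries are polynomially small. This covers the models of \cite{BLP,BC}, and percolation with $p=O(\log n/d)$ on any graph of maximum degree $d\ge n^{\Omega(1)}$. The assumptions also allow hubs of polynomial degree.

\begin{theorem}[The first moment is sharp]\label{main}
For all $C,\delta>0$ and $\eps\in(0,1)$ there are $A$ and $n_0$ such that the following holds. Let $n\ge n_0$, let $P$ satisfy \ref{A1} and \ref{A2}, let $\cA$ be any path property, and put $\Phi=\Phi(P,\cA)$. Then
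\begin{align}
\bP\bigl[G((1-\eps)P)\text{ does not have }\cA\bigr]&\ge e^{-\Phi},\label{lower}\\
\bP\bigl[G((1+\eps)P)\text{ does not have }\cA\bigr]&\le e^{-\Phi/A}+e^{-(\log n)^2/A}.\label{upper}
\end{align}
\end{theorem}

Consequently, $\cA$ fails whp in $G((1-\eps)P)$ and holds whp in $G((1+\eps)P)$ for every $\eps$ if and only if $\Phi((1-\eps)P,\cA)\to0$ and $\Phi((1+\eps)P,\cA)\to\infty$ for every $\eps$. Every sharp threshold in this regime thus agrees with the expectation threshold to first order. The form of Theorem \ref{main} is that of the Janson--\L uczak--Ruci\'nski theorem on fixed subgraphs \cite{JLR}, although routes have unbounded length and $P$ is arbitrary.

The reason behind the theorem is that two routes which separate need a constant amount of time to meet again. The overlaps that matter therefore consist of boundedly many subpaths. The main step is to show that, along almost every route, the dangerous overlaps lie in boundedly many clusters. There are then only polynomially many with $j$ contacts, and the factor $(1+\eps)^j$ outweighs their number.

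The theorem also determines the size of an outbreak.

\begin{corollary}\label{size}
Assume \ref{A1} and \ref{A2}, and let $u\in V$, $\eps\in(0,1)$ and $n^\delta\le m\le n$. Attach to each vertex a new leaf with connection probability $1/m$, and let $\Phi_m$ be the value of $\Phi$ for the property that $u$ reaches a leaf. If $\Phi_m\to0$, then $|B(u)|/m\to0$ in probability in $G((1-\eps)P)$. If $\Phi_m\to\infty$, then $|B(u)|/m\to\infty$ in probability in $G((1+\eps)P)$.
\end{corollary}

In general $\Phi$ is a variational quantity. We next obtain closed formulas for a class of matrices with many scales. Write $P[S]$ for the matrix $P$ with all entries outside $S\times S$ set to zero, and $d_x=\sum_yP_{xy}$. We replace \ref{A2} by the following assumptions.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} All entries are at most $1/2$, and there are weights $w_x\in[n^{-1/2},1]$ such that $P_{xy}=n^{o(1)}w_xw_y$ uniformly in $x\ne y$.
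\item\label{A4} With $V_r=\{x:w_x\le n^{-r}\}$, the limit $\theta(r)=\lim\|P[V_r]\|/\log n$ exists and is positive for every $r\in(0,1/2)$.
\end{enumerate}
The factors $n^{o(1)}$ may depend on $x,y$ in any way, so $P$ need not be close to rank one. Vertices of the smallest weight need one more condition.
\begin{enumerate}[label=(A\arabic*),start=5]
\item\label{A5} $P_{xy}\ge\delta\log n/n$ for all $x\neq y$, and the solution $\sigma_n$ of $\sum_xe^{-\sigma_nd_x}=1$ converges to some $\sigma$.
\end{enumerate}
The existence of the limits can always be arranged along a subsequence. Define
\[
F(z)=\int_0^z\frac{dr}{\theta(|r|)},\qquad -\tfrac12\le z\le\tfrac12 .
\]
This function is odd and strictly increasing. It is finite on $(-1/2,1/2)$, and also at the endpoints under \ref{A5}.

\begin{theorem}[Reachability and connectivity]\label{explicit}
Assume \ref{A1}, \ref{A3} and \ref{A4}. Let $u\neq v$ have weights $w_u=n^{-a+o(1)}$ and $w_v=n^{-b+o(1)}$. If $a$ or $b$ equals $1/2$, assume \ref{A5} as well. Then, in $G(P)$:
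\begin{enumerate}[label=(\roman*)]
\item\label{e1} whp $u$ reaches $v$ if $F(a)+F(b)<1$, and whp it does not if $F(a)+F(b)>1$;
\item\label{e2} $\log|B(u)|/\log n\to\frac12+z_*$ in probability, where $z_*=\sup\{z\le\frac12:F(a)+F(z)\le1\}$.
\end{enumerate}
Under \ref{A5}, moreover, $|B(u)|\sim_pn$ if $F(a)+F(1/2)<1$, and:
\begin{enumerate}[label=(\roman*),start=3]
\item\label{e3} whp $u$ is a source if $F(a)+F(1/2)+\sigma<1$, and whp it is not if this sum exceeds $1$;
\item\label{e4} whp $G(P)$ is temporally connected if $2F(1/2)+2\sigma<1$, and whp it is not if this sum exceeds $1$.
\end{enumerate}
\end{theorem}

The formula has a simple reading. When the infected set has total weight $n^z$, it grows at the rate $\theta(|z|)$. If $z<0$, the vertices outside $V_{|z|}$ have not been found yet. If $z>0$, they are already saturated. A similar truncation by weight is used for graph distances in scale-free networks \cite{DMM}.

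\begin{example}\label{examples}
Theorem \ref{explicit} gives the following.
\begin{itemize}
\item \emph{Linear blocks.} Take the model of \cite{BLP} with positive entries and minimum expected degree $(d+o(1))\log n$. Then $w_x=n^{-1/2}$, $\theta(r)=\theta$ and $\sigma=1/d$. We recover the threshold $\theta=1$. The thresholds for sources and for temporal connectivity are $1/\theta+1/d=1$ and $1/\theta+2/d=1$.
\item \emph{A sublinear block.} Take two blocks of sizes $n_1\sim n$ and $n_2\sim n^\beta$, where $0<\beta<1$, with probabilities $\lambda_{ij}\log n/\sqrt{n_in_j}$ and all $\lambda_{ij}>0$. Let $\theta$ be the top eigenvalue of $(\lambda_{ij})$. Then $\theta(r)=\theta$ for $r<\beta/2$ and $\theta(r)=\lambda_{11}$ for $r>\beta/2$. The thresholds for reaching most vertices from the large block and from the small block are, respectively,
\[
\frac{\beta}{\theta}+\frac{1-\beta}{\lambda_{11}}=1\qquad\text{and}\qquad\frac{\beta}{\theta}+\frac{1-\beta}{2\lambda_{11}}=1 .
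\]
So the threshold depends on the origin, as anticipated in \cite{BLP}, and it is not $\theta=1$.
\item \emph{A sparse scale-free graph.} Let $P_{xy}=\min(\kappa/\sqrt{xy},1/2)$. This standard model \cite{BJR} has bounded average degree and power-law exponent three. Here $w_x=x^{-1/2}$ and $\theta(r)=\kappa(1-2r)$. For $\beta,\beta'\in(0,1)$, the threshold for vertex $\lfloor n^{\beta}\rfloor$ to reach a different vertex $\lfloor n^{\beta'}\rfloor$ is $(1-\beta)(1-\beta')=e^{-2\kappa}$. Vertex $1$ reaches $n^{1-e^{-2\kappa}/2+o(1)}$ vertices whp.
\end{itemize}
\end{example}

Our last result concerns the longest increasing path $\gamma_{\max}$, whose number of edges we denote by $|\gamma_{\max}|$.

\begin{theorem}\label{longest}
Assume \ref{A1} and \ref{A2}. Suppose that $\|P\|\sim\theta\log n$ with $\theta>0$, and that the eigenvalue $\|P\|$ has a positive eigenvector whose entries are uniformly $n^{o(1)}$. Then $|\gamma_{\max}|\sim_p\alpha(\theta)\log n$, where $\alpha=\alpha(\theta)$ solves $\alpha\log(\alpha/(e\theta))=1$.
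\end{theorem}

This applies to the irreducible block models of \cite{BLP} and to the graphons of \cite{BC}. Both papers prove the upper bound and leave the matching lower bound open. It also applies to percolation on every regular graph of polynomial degree, with no expansion hypothesis.

\begin{remark}
Theorems \ref{main} and \ref{longest} allow zero entries, but Theorem \ref{explicit} does not. We do not address the community proportions or the tree structure obtained in \cite{BLP}.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:first} contains the first moment arguments, which give \eqref{lower} and the upper bounds in Theorems \ref{explicit} and \ref{longest}. In Section \ref{sec:reach} we introduce flows, which bound $\Phi$ from below, and deduce the remaining results from Theorem \ref{main}. Section \ref{sec:proof} is the core of the paper and proves \eqref{upper}. It uses nothing from Section \ref{sec:reach} beyond the definitions in Section \ref{sec:flows}. Section \ref{sec:disc} discusses variations and open problems.

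\section{First moment method}\label{sec:first}

\subsection{Poisson contacts}

Let $\Pi(P)$ be the Poisson process of contacts with intensity $P_e\,ds$. We use two standard facts about a Poisson process $\Pi$. The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $h\ge0$,
\[
\bE\sum_{W\subseteq\Pi}h(W,\Pi)=\int\bE\,h(W,\Pi\cup W)\,\nu(dW).
\]
The Harris inequality \cite[Theorem 20.4]{LP} states that two bounded decreasing functions of $\Pi$ have non-negative covariance.

\begin{lemma}\label{compare}
Let $P'_e=-\log(1-P_e)$. For every path property, the probabilities that it holds in $\Pi(P)$, $G(P)$ and $\Pi(P')$ are in non-decreasing order.
\end{lemma}

\begin{proof}
Switch between the models one pair $e$ at a time, conditioning on the contacts of all other pairs. A route uses $e$ at most once. So either the property holds already, or it holds exactly when $e$ has a contact in a certain set of times, of measure $s\le1$ say. The three failure probabilities are then $e^{-sP_e}\ge1-sP_e\ge(1-P_e)^s$.
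\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\cW$ be a cover, and let $X$ count its members in $\Pi=\Pi(P)$. Adding a member of $\cW$ to $\Pi$ almost surely increases $X$ by at least one. By the Mecke formula,
\[
-\frac{d}{dt}\log\bE e^{-tX}=\frac{\bE[Xe^{-tX}]}{\bE e^{-tX}}\le\nu(\cW)e^{-t}.
\]
Integrating over $t>0$ gives $\bP[X=0]\ge e^{-\nu(\cW)}$. By \ref{A2}, $-\log(1-(1-\eps)P_e)\le P_e$ for large $n$, so Lemma \ref{compare} finishes the proof.
\end{proof}

\subsection{Counting walks}

A \emph{walk} is defined like a route, except that vertices may repeat. The walks from $x$ to $y$ with $j$ contacts in a given time interval of length $\tau$ have measure $\tau^j(P^j)_{xy}/j!$. In particular, all walks with $j$ contacts have measure at most $n\|P\|^j/j!$. By Stirling's formula, this proves the upper bound in Theorem \ref{longest}. It also shows that, under \ref{A1} and for large $n$,
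\begin{equation}\label{long}
\text{the walks with more than $L=\lceil\log^2n\rceil$ contacts have measure at most $e^{-L}$.}
\end{equation}

Now assume \ref{A2} as well, and put
\[
K=\lceil2C/\delta\rceil,\qquad\rho=8n^{-\delta/2}.
\]
We have $P_{xy}\le n^{-\delta/2}$, and $(P^j)_{xy}\le n^{-\delta}\|P\|^{j-2}$ for $j\ge2$. Hence
\[
\sum_{j\ge1}\frac{(P^j)_{xy}}{K^j\,j!}\le n^{-\delta/2}+n^{-\delta}e^{\|P\|/K}\le2n^{-\delta/2}.
\]
So, for any two pairs $e,e'$ and any time interval of length at most $1/K$,
\begin{equation}\label{short}
\text{the non-empty walks from $e$ to $e'$ in this interval have measure at most $\rho$.}
\end{equation}
Here a walk from $e$ to $e'$ starts at an endpoint of $e$ and ends at an endpoint of $e'$.

For the rest of this section, assume \ref{A1}, \ref{A3} and \ref{A4} instead. Write $w(S)=\sum_{x\in S}w_x$. Choose $\xi\to0$ such that $n^\xi\ge\log^2n$ and the factors in \ref{A3} lie in $[n^{-\xi},n^\xi]$. From
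\[
\|P\|\,\|w\|^2\ge w^{T}Pw\ge n^{-\xi}\|w\|^2(\|w\|^2-1)
\]
we get $\|w\|^2\le n^{2\xi}$, and hence $w(V)\le n^{1/2+\xi}$. Let $V^*=\{x:w_x\le n^{-1/2+5\xi}\}$. Then $|V\setminus V^*|\le n^{1-8\xi}$ and $w(V\setminus V^*)\le n^{1/2-3\xi}$. It follows that, uniformly in $x$,
\begin{equation}\label{ordinary}
|V^*|\sim n,\qquad\sum_{y\in V^*}w_y^2\ge\tfrac12,\qquad\sum_{y\in V^*}P_{xy}\sim d_x=n^{1/2+o(1)}w_x .
\end{equation}

\begin{lemma}\label{kernel}
Fix $r\in(0,1/2)$ and $\tau\in(0,1]$, and let $Q=P[V_r]$.
\begin{enumerate}[label=(\alph*)]
\item For all $x,y\in V$, the non-empty walks from $x$ to $y$ in a time interval of length $\tau$, with all interior vertices in $V_r$, have measure at most $n^{\tau\theta(r)+o(1)}w_xw_y$.
\item For all $x,y\in V_r$, we have $(e^{\tau Q})_{xy}\ge n^{\tau\theta(r)-o(1)}w_xw_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Row $x$ of $P$ has norm at most $n^{o(1)}w_x$. So the walks in (a) with $j\ge2$ contacts have measure at most $n^{o(1)}w_xw_y\tau^j\|Q\|^{j-2}/j!$. The case $j=1$ is \ref{A3}. Summing over $j$ gives (a).

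For (b), let $\bar w$ be the restriction of $w$ to $V_r$. By \eqref{ordinary}, $Q^2\ge n^{-o(1)}\bar w\bar w^T$ entrywise. A non-negative unit eigenvector $\varphi$ for the eigenvalue $\|Q\|$ satisfies $\varphi=Q\varphi/\|Q\|\le n^{o(1)}\bar w$. Thus, for $j\ge4$,
\[
Q^j=Q^2Q^{j-4}Q^2\ge n^{-o(1)}(\bar w^TQ^{j-4}\bar w)\,\bar w\bar w^T\ge n^{-o(1)}\|Q\|^{j-4}\,\bar w\bar w^T .
\]
Multiply by $\tau^j/j!$ and sum.
\end{proof}

\subsection{Upper bounds in Theorem \ref{explicit}}

\begin{proposition}\label{apart}
Let $-1/2\le z<z'\le1/2$ and $\tau<F(z')-F(z)$. Let $S,S'$ be disjoint sets with $w(S)\le n^{z+o(1)}$ and $w(S')\le n^{-z'+o(1)}$. Then whp a given time interval of length $\tau$ contains no increasing path from $S$ to $S'$.
\end{proposition}

\begin{proof}
By Lemma \ref{compare} we may work in $\Pi(P')$, where disjoint time intervals are independent. We have $P'\le2P$, and $P'\sim P$ entrywise on each $V_r$, so Lemma \ref{kernel}(a) holds for $P'$. Moving $z$ and $z'$ slightly towards each other, we may assume $|z|,|z'|<1/2$.

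Take levels $z=z_0<\dots<z_m=z'$ with common spacing $\Delta$. Put $r_i=|z_{i-1}|-2\Delta$, and let $\tau_i=\Delta/\theta(r_i)$ if $r_i>0$ and $\tau_i=0$ otherwise. Since $\theta$ is monotone, the Riemann sum $\sum_{i<m}\tau_i$ exceeds $\tau$ when $\Delta$ is small. Run the infection from $S$ through consecutive periods of lengths $\tau_1,\dots,\tau_{m-1}$. We show by induction that whp the infected set after period $i$ has weight at most $n^{z_i+o(1)}$ and misses $S'$.

Consider a period with $r_i>0$. The set $H=V\setminus V_{r_i}$ has weight at most $n^{r_i}\|w\|^2=n^{r_i+o(1)}$. If $z_{i-1}>0$, declare $H$ infected at the start of the period. This preserves the weight bound, and $H$ misses $S'$ because $r_i<z'$. If $z_{i-1}<0$, then by Lemma \ref{kernel}(a) the probability that a path from the infected set enters $H$ during the period is at most $n^{z_{i-1}+\Delta+r_i+o(1)}=n^{-\Delta+o(1)}$.

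In both cases, whp every newly infected vertex is reached from the infected set by a path with interior in $V_{r_i}$. By Lemma \ref{kernel}(a), the vertices so reached have expected total weight at most $n^{z_i+o(1)}$. The probability that one of them lies in $S'$ is at most $n^{z_i-z'+o(1)}=o(1)$. Markov's inequality completes the induction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{explicit}]
For \ref{e1}, take $S=\{u\}$, $S'=\{v\}$, $z=-a$ and $z'=b$.

For \ref{e2}, let $z_*<z'<1/2$ and $m=n^{1/2+z'}$. Put each vertex other than $u$ in $S'$ independently with probability $1/m$. Then whp $w(S')\le n^{-z'+o(1)}$, so whp $B(u)$ misses $S'$. A set of more than $m$ vertices meets $S'$ with probability bounded away from zero. Hence $|B(u)|\le m$ whp.

For \ref{e4}, note that $\sigma>0$ by Jensen's inequality, since the average of the $d_x$ is at most $\|P\|$. Suppose $2F(1/2)+2\sigma>1$. Choose $0<s<\min(\sigma,1/2)$ with $1-2s<2F(1/2)$, and let $D=\{x:\sigma_nd_x\le2\log n\}$. Then $\sum_{x\in D}e^{-\sigma_nd_x}\ge1-1/n$. Since all $d_x$ tend to infinity, $\mu=\sum_{x\in D}e^{-sd_x}\to\infty$. By \eqref{ordinary}, the weight of each $x\in D$, and every entry in its row, is at most $n^{-1/2+o(1)}$.

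Call $x\in D$ \emph{late} if it has no contact in $(0,s)$, and \emph{early} if it has none in $(1-s,1)$. Each event has probability $(1+o(1))e^{-sd_x}$, and two such events for distinct vertices are independent up to a factor $1+o(1)$. By Chebyshev's inequality, whp there are $(1+o(1))\mu^2$ pairs of distinct vertices $(x,y)$ with $x$ late and $y$ early.

For such a pair, a path from $x$ to $y$ must lie in $(s,1-s)$. Conditioning on $x$ being late and $y$ early changes the label densities in this interval by factors $1+o(1)$, and only in rows $x$ and $y$. By Proposition \ref{apart}, the conditional probability that $x$ reaches $y$ is $o(1)$. This is uniform, as the proposition holds for every sequence of pairs. So the expected number of these pairs that are connected is $o(\mu^2)$, and whp some pair is not.

For \ref{e3}, choose $0<s<\min(\sigma,1)$ with $1-s<F(a)+F(1/2)$. The same argument shows that whp $u$ reaches only $o(\mu)$ of the $(1+o(1))\mu$ early vertices.
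\end{proof}

\section{Reachability from a vertex}\label{sec:reach}

\subsection{Flows}\label{sec:flows}

Let $f\ge0$ be a measurable function on finite sets of contacts that vanishes outside $\cA$. Define the \emph{load} of a set $W$ and the \emph{value} of $f$ by
\[
\Lambda_f(W)=\int f(W\cup R)\,\nu(dR),\qquad|f|=\Lambda_f(\emptyset)=\int f\,d\nu .
\]
We call $f$ a \emph{flow} on $\cA$ if $\Lambda_f(W)\le1$ for every non-empty $W$. Flows are an unnormalized form of Talagrand's spread measures \cite{T10}.

The product form of $\nu$ gives, for measurable $h\ge0$,
\begin{equation}\label{split}
\int\sum_{W\subseteq\gamma}h(W,\gamma\setminus W)\,\nu(d\gamma)=\iint h(W,R)\,\nu(dW)\,\nu(dR).
\end{equation}
If $f$ is a flow and $\cW$ is a cover, then \eqref{split} yields $|f|\le\int_{\cW}\Lambda_f\,d\nu\le\nu(\cW)$. Hence
\begin{equation}\label{weak}
\Phi(P,\cA)\ge|f|\quad\text{for every flow $f$ on $\cA$.}
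\end{equation}

Let $W$ be a subset of a route, listed by time. Two consecutive contacts of $W$ form a \emph{gap} if their pairs are disjoint. As routes are self-avoiding, this happens exactly when the two contacts are not consecutive on the route. The gaps cut $W$ into subpaths, which we call its \emph{pieces}. A route containing $W$ is obtained by filling each gap with a non-empty walk, and possibly adding a walk at either end.

Under \ref{A1} and \ref{A2}, we call a gap \emph{short} if its two times differ by at most $1/K$. At most $K-1$ gaps of $W$ are not short.

\subsection{Connecting two large sets}

In this subsection and the next, assume \ref{A1}, \ref{A3} and \ref{A4}.

\begin{proposition}\label{connect}
Let $-1/2<z<z'<1/2$ and $F(z')-F(z)<\tau\le1$. Let $S,S'\subseteq V^*$ be disjoint sets with $|S|\ge n^{1/2+z}$ and $|S'|\ge n^{1/2-z'}$. Then, with probability $1-n^{-\omega(1)}$, a given time interval of length $\tau$ contains an increasing path from $S$ to $S'$.
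\end{proposition}

\begin{proof}
Passing to subsets, we may assume $w(S)=n^{z+o(1)}$ and $w(S')=n^{-z'+o(1)}$. Fix a small $\eta>0$ and levels $z=z_0<\dots<z_m=z'+\eta$ with spacing at most $\eta$. Put
\[
r_i=\max(|z_{i-1}|,|z_i|)+2\eta,\qquad\tau_i=(z_i-z_{i-1})/\theta(r_i).
\]
If $\eta$ is small, then all $r_i<1/2$ and $(1+\eps)\sum_i\tau_i<\tau$ for some $\eps\in(0,1)$. Let $I_1,\dots,I_m$ be consecutive intervals of lengths $\tau_1,\dots,\tau_m$. Call a walk \emph{admissible} if each of its contacts lies in some $I_i$ and has both endpoints in the corresponding set $V_{r_i}$. Let $\cA$ be the family of admissible routes from $S$ to $S'$.

The matrix $P[V_{2\eta}]$ satisfies \ref{A1} and \ref{A2}, and multiplying it by $1+\eps$ has the same effect as stretching time by that factor. By Theorem \ref{main} and \eqref{weak}, it suffices to find a flow on $\cA$ of value $n^{\eta-o(1)}$.

Consider the admissible walks from $x$ to $y$ with first contact in $I_i$ and last contact in $I_j$. Apply Lemma \ref{kernel}(a) in each interval, and sum over the intermediate vertices using $\|w\|^2=n^{o(1)}$. This bounds their measure by $n^{z_j-z_{i-1}+o(1)}w_xw_y$. If there is such a walk, then $w_x\le n^{z_{i-1}-2\eta}$ and $w_y\le n^{-z_j-2\eta}$. Therefore each of the following families of non-empty admissible walks has measure at most $n^{-\eta+o(1)}$:
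\begin{itemize}
\item the walks from a given vertex to a given vertex;
\item the walks from $S$ to a given vertex;
\item the walks from a given vertex to $S'$.
\end{itemize}
Filling the gaps and the two ends of a non-empty set $W$, we see that $\Lambda_{\one_{\cA}}(W)\le1+o(1)$. So $\frac12\one_{\cA}$ is a flow.

It remains to bound $\nu(\cA)$ from below. By Lemma \ref{kernel}(b) and \eqref{ordinary}, the admissible walks from $S$ to $S'$ have measure
\[
\one_S^T\,e^{\tau_1P[V_{r_1}]}\cdots e^{\tau_mP[V_{r_m}]}\,\one_{S'}\ge n^{z_m-z_0-o(1)}w(S)w(S')=n^{\eta-o(1)}.
\]
Those with more than $L$ contacts are negligible by \eqref{long}. Any other walk that repeats a vertex arises from a shorter admissible walk from $S$ to $S'$ by inserting a closed admissible walk in one of at most $L+1$ places. Such walks form a fraction at most $(L+1)n^{-\eta+o(1)}$ of the total. Hence $\nu(\cA)\ge n^{\eta-o(1)}$.
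\end{proof}

\subsection{Lower bounds in Theorem \ref{explicit}}

The \emph{forward exploration} from $u$ starts with the set $\{u\}$ and scans time upwards. It adds a vertex of $V^*$ whenever a contact joins that vertex to the current set. Let $T_u(k)$ be the time at which $\lceil k\rceil$ vertices have been added, or infinity if this never happens. The \emph{backward exploration} is defined in the same way with time reversed, and has the same law. We prove the following claim in Appendix \ref{app}.

\begin{claim}\label{start}
Let $\eps\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $w_u=n^{-a+o(1)}$ and $0<\eta<1/2-a$, then whp $T_u(n^{1/2-a-\eta})\le\eps$.
\item Under \ref{A5}, there is $\eta\in(0,1/2)$ such that $T_u(n^\eta)\le\eps$ whp for each $u$. If $\sigma+\eps<1$, then also $\max_uT_u(n^\eta)\le\sigma+\eps$ whp.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the lower bounds in Theorem \ref{explicit}]
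Let $-1/2<z<z'<1/2$ and $s_1+s_2+F(z')-F(z)<1$. Run the forward exploration from $u$ until it has added $n^{1/2+z}$ vertices, for time at most $s_1$. Run the backward exploration from $v$ until it has added $n^{1/2-z'}$ vertices, for time at most $s_2$. We first show that
\begin{equation}\label{join}
\bP[\text{both explorations succeed and $u$ does not reach $v$}]=n^{-\omega(1)}.
\end{equation}
Condition on the two exploration trees with their labels, and let $U,U'$ be their vertex sets. If $U$ meets $U'$, then $u$ reaches $v$. Otherwise, each pair outside the trees is conditioned only to have no label in some subset of $(0,s_1)\cup(1-s_2,1)$. These pairs remain independent, and have label density at least $P_e$ on $(s_1,1-s_2)$. The existence of a path from $U$ to $U'$ in this interval does not depend on the pairs inside $U$ or inside $U'$. So Proposition \ref{connect} gives \eqref{join}.

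Fix a small $\eps>0$. By Claim \ref{start}, the forward exploration from $u$ succeeds whp with $s_1=\eps$ for some $z\in(-1/2,0)$ with $F(z)\ge-F(a)-\eps$. The corresponding statement holds for $v$, so \eqref{join} proves \ref{e1}. Under \ref{A5}, we may apply \ref{e1} to every $v\in V^*\setminus\{u\}$. This gives $|B(u)|\sim_pn$ when $F(a)+F(1/2)<1$.

For \ref{e3}, take $s_1=\eps$ and $s_2=\sigma+\eps$. For \ref{e4}, take $s_1=s_2=\sigma+\eps$. By Claim \ref{start}, whp all the required explorations succeed simultaneously. A union bound in \eqref{join} over all pairs then applies.

For \ref{e2}, let $-a<z'<z_*$ and $m=n^{1/2+z'}$. Put each vertex of $V^*$ in $S'$ independently with probability $2/m$, so that whp $|S'|\ge n^{1/2-z'}$. The proof of \eqref{join}, with $U'=S'$ and $s_2=0$, shows that whp $B(u)$ meets $S'$. A set of at most $m$ vertices misses $S'$ with probability bounded away from zero. Hence $|B(u)|>m$ whp.
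\end{proof}

\subsection{Proof of Theorem \ref{longest} and Corollary \ref{size}}

\begin{proof}[Proof of the lower bound in Theorem \ref{longest}]
Let $e\theta<c<\alpha(\theta)$ and $\ell=\lfloor c\log n\rfloor$, and put $\kappa=1-c\log(c/(e\theta))>0$. Fix a small $\eta>0$. Let $\cA$ consist of the routes with $\ell$ contacts whose $i$th time is within $\eta$ of $i/\ell$ for every $i$. By Theorem \ref{main} and the continuity of $\alpha$, it suffices to show that $\Phi(P,\cA)\to\infty$.

Comparing $\one$ with the eigenvector gives $(P^j\one)_x=n^{o(1)}\|P\|^j$, uniformly in $x$ and $j$. So the vertex sequences with $\ell$ steps have total weight $n^{1+o(1)}\|P\|^\ell$. Since $(P^j)_{xx}\le n^{-\delta}\|P\|^{j-2}$ for $j\ge2$, those that repeat a vertex contribute at most $\ell^2n^{1-\delta}\|P\|^{\ell-2}$. The condition on the times holds whp for $\ell$ ordered uniform variables. Hence $\nu(\cA)=n^{\kappa+o(1)}$.

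We now bound the load of a non-empty set $W$ under $\one_{\cA}$. Each short gap contributes a factor at most $\rho\le1$, by \eqref{short}. There are at most $K+1$ other gaps and ends. If one of them has duration $\tau$ and is filled with $j$ contacts, then $\tau\ell\le j+1+2\eta\ell$. As $e\|P\|\le\ell$, for $j\ge1$ we have
\[
\frac{(\tau\|P\|)^j}{j!}\le\Bigl(\frac{\tau\ell}{j}\Bigr)^j\le e^{1+2\eta\ell}.
\]
Summing over $j\le\ell$, each such gap or end contributes at most $n^{2\eta c+o(1)}$. For small $\eta$, all loads are therefore at most $n^{\kappa/2}$. So $n^{-\kappa/2}\one_{\cA}$ is a flow whose value tends to infinity, and \eqref{weak} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
The enlarged matrix satisfies \ref{A1} and \ref{A2} with other constants. After multiplying it by $1+\eps$, the probability that $u$ reaches no leaf is at least $\bE(1-(1+\eps)/m)^{|B(u)|}$. If $\Phi_m\to\infty$, this tends to zero by \eqref{upper}, so $|B(u)|/m\to\infty$ in probability.

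If $\Phi_m\to0$, then whp $u$ reaches no leaf in the enlarged version of $G(P)$. The vertices of $V$ reached by time $1-\eps$ have the law of $B(u)$ in $G((1-\eps)P)$. Each of them independently has a contact with its leaf after that time with probability $\eps/m$. So their number divided by $m$ tends to zero in probability.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to prove \eqref{upper}. Throughout this section $P$ satisfies \ref{A1} and \ref{A2}, the constant $\lambda\in(1,2)$ is fixed, and $n$ is large in terms of $C$, $\delta$ and $\lambda$. Let $\cA_L$ be the set of routes in $\cA$ with at most $L$ contacts. We often use the following count. A route with at most $L$ contacts has at most $L^{2k}$ non-empty subsets with at most $k$ pieces, since a piece is determined by its first and last contacts.

\begin{lemma}\label{gaps}
If $f$ is a flow and $W$ has $j\ge1$ short gaps, then $\Lambda_f(W)\le\rho^j$.
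\end{lemma}

\begin{proof}
A route containing $W$ fills each short gap with a non-empty walk. Let $J$ be the union of these $j$ walks. Integrating first over the remaining contacts gives $\Lambda_f(W)\le\int\Lambda_f(W\cup J)\,\nu(dJ)$, where the integral is over all possible $J$. The integrand is at most one, and by \eqref{short} the domain has measure at most $\rho^j$.
\end{proof}

Fix a flow $f$ on $\cA_L$ with $|f|\le L$. Call a non-empty set $W$ \emph{heavy} if $\Lambda_f(W)\ge\rho^{1/4}$. By Lemma \ref{gaps}, a heavy set has no short gap, so it has at most $K$ pieces. A set with $j$ short gaps has at most $K+j$ pieces. Hence, for every $\gamma\in\cA_L$,
\begin{equation}\label{light}
\sum_{\substack{\emptyset\ne W\subseteq\gamma\\W\text{ not heavy}}}\Lambda_f(W)\le L^{2K}\rho^{1/4}+\sum_{j\ge1}L^{2(K+j)}\rho^j=o(1).
\end{equation}

A priori a route could have $L^{2K}$ heavy subsets, which is too many. Call $\gamma\in\cA_L$ \emph{bad} if it has two heavy subsets whose union has a short gap, and \emph{good} otherwise. The next two lemmas show that almost all the flow is on good routes, and that good routes have few small heavy subsets.

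\begin{lemma}\label{bad}
We have $\int_{\mathrm{bad}}f\,d\nu\le\rho^{1/3}|f|$.
\end{lemma}

\begin{proof}
A bad route contains disjoint sets $D,R,R'$ such that $D\cup R$ and $D\cup R'$ are heavy and $D\cup R\cup R'$ has a short gap. The set $D$ is the intersection of two heavy subsets of a route, so it has at most $2K$ pieces. Let $\mathcal D$ be the family of subsets of routes with at most $2K$ pieces, including the empty set, and put
\[
N(D)=\nu\{R:D\cup R\text{ is heavy}\}.
\]
Count the triples $(D,R,R')$ using \eqref{split}. By Lemma \ref{gaps}, each has $\Lambda_f(D\cup R\cup R')\le\rho$. Therefore
\[
\int_{\mathrm{bad}}f\,d\nu\le\rho\int_{\mathcal D}N(D)^2\,\nu(dD).
\]
Every route in $\cA_L$ has at most $L^{2K}$ heavy subsets. So, by \eqref{split} again,
\[
N(D)\le\rho^{-1/4}\int\one\{D\cup R\text{ is heavy}\}\,\Lambda_f(D\cup R)\,\nu(dR)\le\rho^{-1/4}L^{2K}\Lambda_f(D).
\]
The empty set has load $|f|$, and all other loads are at most one. Hence
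\[
\int_{\mathcal D}\Lambda_f(D)^2\,\nu(dD)\le|f|^2+\int_{\mathcal D\setminus\{\emptyset\}}\Lambda_f\,d\nu\le|f|^2+L^{4K}|f|\le2L^{4K}|f|.
\]
Combining the three displays gives the bound $2\rho^{1/2}L^{8K}|f|\le\rho^{1/3}|f|$.
\end{proof}

\begin{lemma}\label{good}
A good route has at most $(2Kj)^{2K}$ heavy subsets with $j$ contacts. In particular, for every good $\gamma$,
\[
\sum_{\substack{W\subseteq\gamma\\ W\text{ heavy}}}\lambda^{-|W|}\le A_0:=\sum_{j\ge1}(2Kj)^{2K}\lambda^{-j}.
\]
\end{lemma}

\begin{proof}
Let $U_j$ be the union of the heavy subsets of $\gamma$ with $j$ contacts. Take two contacts of $U_j$ whose times differ by at most $1/K$, and heavy sets $W,W'$ of size $j$ containing them. A gap of $W\cup W'$ between the two contacts would be short, so there is none. The whole subpath of $\gamma$ from one contact to the other therefore lies in $W\cup W'$, and has at most $2j$ contacts.

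Splitting time into $K$ intervals of length $1/K$, we obtain $|U_j|\le2Kj$. A heavy set of size $j$ is determined by the first and last contacts of its at most $K$ pieces, and all of these lie in $U_j$.
\end{proof}

These lemmas have two consequences. A large flow produces a route at a slightly higher density, and the absence of a large flow produces a cheap cover at a slightly lower density. The proof of the first follows the argument for Janson's inequality \cite{J90}.

\begin{proposition}\label{toroute}
If $f$ is a flow on $\cA_L$ with $|f|\le L$, then $\Pi(\lambda P)$ fails to have $\cA$ with probability at most $\exp(-|f|/(4A_0))$.
\end{proposition}

\begin{proof}
Let $g$ be the restriction of $f$ to good routes, so that $|g|\ge|f|/2$ by Lemma \ref{bad}. Let $\Pi=\Pi(\lambda P)$ and
\[
X(\Pi)=\sum_{\gamma\subseteq\Pi}g(\gamma)\lambda^{-|\gamma|}.
\]
For a good route $\gamma$, almost surely $X(\Pi\cup\gamma)=X(\Pi)+Y_\gamma$, where
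\[
Y_\gamma=\sum_{\emptyset\ne W\subseteq\gamma}\ \sum_{R\subseteq\Pi}g(W\cup R)\lambda^{-|W|-|R|}.
\]
Both $X$ and $Y_\gamma$ are increasing functions of $\Pi$. Since $\nu_{\lambda P}(dR)=\lambda^{|R|}\nu(dR)$, the Mecke formula, \eqref{light} and Lemma \ref{good} give
\[
\bE Y_\gamma=\sum_{\emptyset\neq W\subseteq\gamma}\lambda^{-|W|}\Lambda_g(W)\le A_0+o(1)\le2A_0 .
\]
Now apply the Mecke formula, the Harris inequality and Jensen's inequality, in this order. For $t>0$,
\[
\bE[Xe^{-tX}]=\int g(\gamma)\,\bE[e^{-tX}e^{-tY_\gamma}]\,\nu(d\gamma)\ge|g|\,e^{-2A_0t}\,\bE e^{-tX}.
\]
So the derivative of $-\log\bE e^{-tX}$ is at least $|g|e^{-2A_0t}$. Integrating over $t>0$ gives $-\log\bP[X=0]\ge|g|/(2A_0)$. Finally, $X>0$ implies that $\Pi$ has $\cA$.
\end{proof}

\begin{proposition}\label{tocover}
Let $M$ be the supremum of the values of flows on $\cA_L$. If $M\le L$, then $\Phi(P/\lambda,\cA)\le3A_0M+e^{-L}$.
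\end{proposition}

\begin{proof}
Take a flow $f$ on $\cA_L$. Let $\cW_1$ be the family of non-empty sets of load at least $1/2$. Let $\cW_2$ be the family of routes in $\cA_L$ that contain no member of $\cW_1$, and let $\cW_3=\cA\setminus\cA_L$. The union of these three families is a cover, and $\nu(\cW_3)\le e^{-L}$ by \eqref{long}.

The members of $\cW_1$ are heavy. By \eqref{split} and Lemmas \ref{bad} and \ref{good},
\begin{align*}
\nu_{P/\lambda}(\cW_1)&\le2\int_{\cW_1}\lambda^{-|W|}\Lambda_f(W)\,\nu(dW)
=2\int f(\gamma)\sum_{\substack{W\subseteq\gamma\\W\in\cW_1}}\lambda^{-|W|}\,\nu(d\gamma)\\
&\le2\bigl(A_0+L^{2K}\rho^{1/3}\bigr)|f|\le3A_0M .
\end{align*}

The total mass of $\nu$ is at most $e^{n^2}$. Hence adding $\frac12e^{-n^2}\one_{\cW_2}$ to $f$ raises every load by at most $1/2$, and it leaves the loads of the members of $\cW_1$ unchanged. The result is again a flow on $\cA_L$, so $\nu(\cW_2)\le2e^{n^2}(M-|f|)$. Now let $|f|$ tend to $M$, with $n$ fixed.
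\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Put $\lambda=\sqrt{1+\eps}$. We apply both propositions to the matrix $\lambda P$, which satisfies \ref{A1} and \ref{A2} with constants $2C$ and $\delta/2$. Let $M$ and $A_0$ be the corresponding quantities. A flow remains a flow when scaled down. So, by Lemma \ref{compare} and Proposition \ref{toroute},
\[
\bP\bigl[G((1+\eps)P)\text{ does not have }\cA\bigr]\le\exp\Bigl(-\frac{\min(M,L)}{4A_0}\Bigr).
\]
Set $A=12A_0^2$. If $M>L$, the right-hand side is at most $e^{-L/A}$. If $M\le L$, then Proposition \ref{tocover} gives $M\ge\max(\Phi-e^{-L},0)/(3A_0)$, and the right-hand side is at most $e^{-\Phi/A}+e^{-L}$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Variations of the model}

\paragraph{Repeated contacts.} Both inequalities in Theorem \ref{main} were proved for the Poisson multigraph $\Pi$, in which a pair may meet several times. The theorem therefore holds for that model as well.

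\paragraph{Simple covers.} Every member of the cover in Proposition \ref{tocover} has at most $K$ pieces. So Theorem \ref{main} remains true if $\Phi$ is computed only over covers whose members are unions of boundedly many subpaths, the bound depending on $C/\delta$ alone.

\paragraph{Small entries are not enough.} Place $k+1$ vertices in a row, and join each consecutive two by $m=k^{10}$ disjoint paths of length two. Give each of these edges probability $2k\sqrt{\mu/m}$, where $\mu=\sqrt{\log k}$. Let $\cA$ consist of the end-to-end routes whose $j$th contact lies in the $j$th of $2k$ equal time slots. The function $\mu^{1-k}\one_{\cA}$ is a flow of value $\mu$, so $\Phi\to\infty$. However, for any fixed $t$, each of the $k$ stages fails independently in $G(tP)$ with probability $k^{-o(1)}$. Hence $\cA$ fails whp, although all entries are polynomially small.

\subsection{Related open problems}

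\begin{enumerate}
\item \emph{Small degrees.} Assumption \ref{A2} excludes percolation on graphs such as the hypercube. The number of pieces in a relevant overlap is then unbounded. For which such graphs is the expectation threshold still sharp?
\item \emph{Temporal connectivity in general.} By Theorem \ref{main}, $G((1+\eps)P)$ is whp temporally connected if $\Phi\ge3A\log n$ for every pair of endpoints. The sharp threshold for an arbitrary matrix would require the exact exponential rate of the failure probability.
\item \emph{Further closed formulas.} It would be interesting to evaluate $\Phi$ for matrices with a geometry, such as those coming from Cayley graphs of polynomial degree.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007), 3--122.
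\bibitem{BKL} N. Broutin, N. Kam\v cev and G. Lugosi. Increasing paths in random temporal graphs. \emph{Ann. Appl. Probab.} 34 (2024), 5498--5521.
\bibitem{BC} S. Burova and F. Calvillo. Temporal inhomogeneous random graphs. arXiv:2611.32717, 2026.
\bibitem{BLP} S. Burova, G. Lugosi and G. Perarnau. The temporal stochastic block model. arXiv:2606.09488, 2026.
\bibitem{CRRZ} A. Casteigts, M. Raskin, M. Renken and V. Zamaraev. Sharp thresholds in random simple temporal graphs. \emph{SIAM J. Comput.} 53 (2024), 346--388.
\bibitem{DG} T. De Silva and P. Gao. Non-uniform Kahn--Kalai, spread, variants, and applications. arXiv:2603.13737, 2026.
\bibitem{DMM} S. Dereich, C. M\"onch and P. M\"orters. Distances in scale free networks at criticality. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.
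\bibitem{J90} S. Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1 (1990), 221--229.
\bibitem{J99} S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8 (1999), 347--361.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. An exponential bound for the probability of nonexistence of a specified subgraph in a random graph. In \emph{Random Graphs '87}, Wiley, 1990, 73--87.
\bibitem{KK07} J. Kahn and G. Kalai. Thresholds and expectation thresholds. \emph{Combin. Probab. Comput.} 16 (2007), 495--502.
\bibitem{KK15} I. Kolossv\'ary and J. Komj\'athy. First passage percolation on inhomogeneous random graphs. \emph{Adv. in Appl. Probab.} 47 (2015), 589--610.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{M18} A. Martinsson. First-passage percolation on Cartesian power graphs. \emph{Ann. Probab.} 46 (2018), 1004--1041.
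\bibitem{OA} OpenAI. Integral and fractional expectation thresholds are equivalent. Preprint, \url{github.com/openai/math}, 2026.
\bibitem{PP} J. Park and H. T. Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.
\bibitem{T10} M. Talagrand. Are many small sets explicitly small? In \emph{Proc. 42nd ACM Symposium on Theory of Computing}, 2010, 13--36.
\end{thebibliography}

\appendix
\section{Proof of Claim \ref{start}}\label{app}

For (a), count the vertices of $V^*$ that have a contact with $u$ before time $\eps$. This is a sum of independent indicators with mean $n^{1/2-a+o(1)}$, by \eqref{ordinary}. Chebyshev's inequality gives the result.

For (b), put $\eta=\min(1/4,\eps\delta/16)$ and $k=\lceil n^\eta\rceil$. Suppose the current set has $j\le k$ vertices. A pair $xy$ with $x$ inside the set and $y\in V^*$ outside it is known only to have had no contact since $x$ was added. Its hazard rate is therefore at least $P_{xy}$. By \eqref{ordinary} and \ref{A5}, the next vertex is added at rate at least
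\[
q_j=\max\bigl((1-o(1))d_u,\ \tfrac12j\delta\log n\bigr),
\]
uniformly in $u$. So, for $s<1$, we have $\bP[T_u(k)>s]\le\bP[\sum_{j\le k}E_j/q_j>s]$, where the $E_j$ are independent standard exponential variables.

Fix an integer $J\ge32/(\eps\delta)$. The exponential Markov inequality with parameter $\frac14J\delta\log n$ gives
\[
\bP\Bigl[\sum_{J<j\le k}\frac{E_j}{q_j}>\frac\eps2\Bigr]\le n^{-J\eps\delta/8}\prod_{J<j\le k}\Bigl(1-\frac J{2j}\Bigr)^{-1}\le n^{-J\eps\delta/8}k^J=O(n^{-2}).
\]
Similarly, for any fixed $\beta\in(0,1)$ and $s>0$,
\[
\bP\Bigl[\sum_{j\le J}\frac{E_j}{q_j}>s\Bigr]\le\beta^{-J}e^{-(1-\beta-o(1))sd_u}.
\]
With $s=\eps/2$ this tends to zero, because $d_u\ge\frac12\delta\log n$. With $s=\sigma+\eps/2$ and $\beta$ small, it is $O(e^{-\sigma_nd_u}n^{-\eps\delta/8})$. The sum of these bounds over $u$ tends to zero by the definition of $\sigma_n$, which proves both statements in (b). \qed

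\end{document}
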